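\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\tick}{\heartsuit}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\st}[1]{\xrightarrow{#1}}
\newcommand{\wk}[1]{\xRightarrow{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
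\newcommand{\nop}{\mathsf{skip}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Loop}{\mathit{Loop}}
\newcommand{\Win}{\mathit{Win}}

\title{Full abstraction for fair testing in CCS:\\ which tests are needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hirschowitz proved that the presheaf model of CCS is fully
abstract for fair testing when processes and tests are arbitrary
infinite terms, and asked whether this remains true for finite terms
with recursion. We show that the theorem holds for the terms of a
Turing ideal exactly when the ideal is a $\beta$-model. It thus fails
for recursive CCS. It already fails for a basic parallel process and a
two-state process, which the model separates although no
hyperarithmetical context does.

We also prove that full abstraction holds over every Turing ideal, for
the testing preorder and with definability, once strategies are
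restricted to that ideal. In particular, computable strategies form a
fully abstract model of recursive CCS.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the game semantics of CCS due to Hirschowitz and
Pous~\cite{HP}, where a process denotes a presheaf on a category of
views. The main theorem of Hirschowitz~\cite{H} states that two
processes are fair testing equivalent iff their denotations are.

The calculus of that theorem contains all infinite terms, so there are
uncountably many tests. Ordinary CCS has finite terms and a recursion
construct, and full abstraction for it is left open in
\cite[\S2.3]{H}. The issue is whether two recursive processes that
are separated by some test are always separated by a recursive one.
We answer this question negatively, determine exactly how much
computing power the tests need, and identify a submodel that is fully
abstract for ordinary CCS.

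\subsection{Overview of the approach}

\subsubsection*{Fairness as recurrence}
A process passes a fair test when success remains reachable after
every interaction. Suppose that a process may reach a winning state
after certain `accepting' words, but may also decline to do so. A test
that relies on this winning state must then lead the process to an
accepting word again and again. It therefore contains an infinite word
with infinitely many accepting prefixes. Finding such a word is as
hard as finding a path through an infinitely branching tree.

\subsubsection*{Counting with missed letters}
To obtain a small counterexample, we let the test recite a run of a
counter machine, which the process merely audits. The process has a
finite control and stores a counter as a number of parallel copies of
$c.0$. The control cannot communicate with these copies. However, the
test has to send $c$ before each instruction, so the control notices
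when a copy has consumed that letter in its place. Combined with
fairness, this detects both kinds of cheating on a counter.

\subsubsection*{Effective strategies}
A computable strategy generates an enumerable transition system, and
any such system is weakly bisimilar to a recursive process. Computable
strategies and recursive processes thus provide the same tests.

\subsection{Main result: which tests?}

We measure computing power by Turing ideals, that is, sets of oracles
closed under join and relative computability. Our results are as
follows.

\begin{enumerate}
\item \emph{The exact range of full abstraction}
  (Theorem~\ref{thm:main}). Let $\II\subseteq\JJ$ be Turing ideals.
  Tests from $\JJ$ characterise the equivalence of the model on
  processes from $\II$ iff every ill-founded tree in $\II$ has a path
  in $\JJ$. The theorem of~\cite{H} is the case where both ideals
  contain all oracles. For recursive processes, the countably many
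  tests computable from Kleene's $\KO$ suffice.

\item \emph{A small counterexample} (Theorem~\ref{thm:counter}). The
  model separates a certain basic parallel process from a two-state
  process, although no hyperarithmetical context does, even with
  infinitely many holes. Neither process uses restriction, output or
  the success action. Equivalence of a basic parallel process with
  this two-state process is $\Pi^1_1$-complete in the model, and
  $\Pi^0_3$-complete under recursive tests
  (Corollary~\ref{cor:complexity}).

\item \emph{A fully abstract model for each ideal}
  (Theorem~\ref{thm:effective}). The strategies of any Turing ideal
  are fully abstract for its processes, with respect to the fair
  testing preorder, and each of them is definable up to testing. For
  the least ideal, the processes may be taken to be recursive.
\end{enumerate}

\subsection{Plan}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:summary}
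states what we use from~\cite{H}. Section~\ref{sec:effective} proves
(3), which reduces questions about the model to questions about
transition systems. Sections~\ref{sec:trees} and~\ref{sec:bpp} then
prove (1) and (2).

\subsection{Related work}

Fair testing is due to Natarajan and Cleaveland~\cite{NC} and to
Brinksma, Rensink and Vogler; see~\cite{RV}. Our analysis of
separating tests is guided by the tree failures of~\cite{RV}. The
closest sequel to~\cite{H} is by Eberhart, Hirschowitz and
Seiller~\cite{EHS}. They prove full abstraction and definability for
the $\pi$-calculus and a range of testing equivalences, again for
arbitrary infinite terms. We know of no earlier answer to the question
about recursive tests.

Result~(3) follows the pattern of universality theorems in game
semantics~\cite{AJM}. Its main ingredient is the finite definability
of enumerable transition systems, which is known for other
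calculi~\cite{BBK,Phillips,BLT}. We include a proof for the present
syntax.

Recurrence problems are a standard source of
$\Sigma^1_1$-hardness~\cite{Harel}. Jan\v{c}ar and Srba~\cite{JS}
obtain high undecidability results for process equivalences, including
$\Pi^1_1$-hardness of weak $\omega$-trace equivalence of basic
parallel processes. Representing counters by parallel components in
such processes goes back to Hirshfeld~\cite{Hirshfeld}. A related
problem, the existence of a partner for an open Petri net, is
undecidable~\cite{MSSW}. In contrast with result~(2), trace
equivalence of a Petri net with a finite-state process is
decidable~\cite{JM}.

\section{Prerequisites and preliminaries}\label{sec:prelim}

\subsection{Oracles and trees}

An \emph{oracle} is a subset of $\Nat$. A \emph{Turing ideal} is a
non-empty set of oracles closed under join $\oplus$ and downwards
under Turing reducibility. An object \emph{lies in} an ideal when it
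is computable from one of its members. The computable sets form the
least ideal $\Rec$. The hyperarithmetical sets also form an ideal.

A \emph{tree} is a prefix-closed subset of $\Nat^*$. A \emph{path} is
an infinite sequence all of whose finite prefixes are in the tree, and
a tree with a path is \emph{ill-founded}. The ideals that contain a
path of each of their ill-founded trees are the \emph{$\beta$-models}
of second-order arithmetic~\cite[Chapter~VII]{Simpson}. We use three
theorems of Kleene~\cite[Chapters~I and~III]{Sacks}, where $\KO$ is
his complete $\Pi^1_1$ set.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} For each $\Pi^1_1$ set $E$ there are uniformly
  computable trees $U_j$ such that $j\in E$ iff $U_j$ has no path.
\item\label{K2} Some ill-founded computable tree has no
  hyperarithmetical path.
\item\label{K3} Every ill-founded computable tree has a path
  computable from $\KO$.
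\end{enumerate}

\subsection{Transition systems}

Fix a finite set $\Gamma$ of channels and let
$\Act=\{a,\ov a\mid a\in\Gamma\}$. Complementation extends to words
letter by letter. An \emph{LTS over $\Gamma$} is a countable
transition system with labels in $\Act\cup\{\tick,\tau\}$ and an
initial state, by which we name it. The label $\tick$ signals success.
An LTS is \emph{$Y$-enumerable} when its states are coded by numbers
and its transition relation is computably enumerable in $Y$.

We write $p\wk{w}p'$ when some path from $p$ to $p'$ has label $w$
after erasing $\tau$, and omit $p'$ when it is irrelevant. Weak
bisimilarity is written $\approx$. Let
\[
\Tr(p)=\{w\in\Act^*\mid p\wk{w}\},\qquad
\Suc(t)=\{w\in\Act^*\mid t\wk{\ov w\tick}\}.
\]

\begin{defi}\label{def:pass}
A pair of states $(p,t)$ is \emph{live} when $\Tr(p)\cap\Suc(t)$ or
$\Tr(t)\cap\Suc(p)$ is non-empty. A \emph{witness} against LTSs $P$
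and $T$ is a triple $(v,p,t)$ such that $v\in\Act^*$, $P\wk{v}p$,
$T\wk{\ov v}t$, and $(p,t)$ is not live. If there is no witness, then
$P$ \emph{passes} $T$.
\end{defi}

Passing is symmetric. It is invariant under $\approx$ in both
arguments, because weakly bisimilar states have the same sets $\Tr$
and $\Suc$.

\subsection{CCS}

As in~\cite{H}, \emph{terms}, or processes, are the possibly infinite
trees generated by
\[
P ::= P\mid P \quad\big|\quad \nu a.P \quad\big|\quad
\textstyle\sum_{i=1}^n\alpha_i.P_i,
\]
where each $\alpha_i$ is an input $a$, an output $\ov a$ or $\tick$.
The empty sum is $0$. A term with free channels in $\Gamma$ is an LTS
over $\Gamma$ by the usual inductive rules~\cite{Milner}, and $\tick$
synchronises with nothing. Let $\bot$ be the set of terms $P$ such
that $P\Rightarrow P'$ implies $P'\wk{\tick}$. Splitting a path of
$P\mid T$ into its two components shows that $P$ passes $T$ iff
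$P\mid T\in\bot$, which is the definition in~\cite{H}.

We allow $\tau$ as a prefix by reading
$\sum_i\alpha_i.P_i+\sum_j\tau.P'_j$ as
\[
\textstyle\nu a.\big(\ov a.0\mid(\sum_i\alpha_i.P_i+\sum_j a.P'_j)\big)
\]
with $a$ fresh. This term has the expected transitions up to strong
bisimilarity.

A term is \emph{$Y$-computable} when the function giving the symbol at
each address of its tree is, bound channels being named by de Bruijn
levels. Every derivative of a term is built from finitely many of its
subterms by $\mid$ and $\nu$, and transitions have finite derivations.
Hence the LTS of a term is enumerable in that term, uniformly.

A \emph{recursive process} is the unfolding of a finite system of
equations $A(a_1,\dots,a_k)=P_A$. Here $P_A$ is a finite term with
free channels among the $a_i$, which may contain calls but is not
itself a call. Recursive processes are computable. A \emph{basic
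parallel process} is a recursive process whose equations use only
sums, input prefixes and parallel composition, over a fixed set of
channels.

\begin{defi}
For a Turing ideal $\II$ and terms $P,Q$ over $\Gamma$, let
$P\sqsubseteq_\II Q$ mean that $Q$ passes every term over $\Gamma$ in
$\II$ that $P$ passes. Let $\sim_\II$ be the associated equivalence.
We drop the subscript when $\II$ contains all oracles.
\end{defi}

\section{Summary of previous work}\label{sec:summary}

We only need the syntactic and operational description of the model
established in~\cite{H}.

\subsection{Strategies}

A \emph{position} consists of finitely many channels and finitely many
players, each with a finite list of channels. The \emph{basic moves}
of a player with $n$ channels are the two halves $\pi^l,\pi^r$ of a
fork, channel creation $\nu$, success $\tick$, and inputs $\iota_j$
and outputs $o_j$ for $1\le j\le n$. A \emph{view} is a finite
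sequence of basic moves starting from one player. A \emph{strategy} is
a presheaf of finite ordinals on the views of a position.

By \cite[\S5.1]{H}, a strategy amounts to one infinite term $S$ per
player, in the grammar
\[
S ::= D_1\oplus\dots\oplus D_k\quad(k\ge0),\qquad
D ::= \langle m\mapsto S_m\rangle .
\]
Here $m$ ranges over basic moves, and $S_\nu$ has one more channel. We
write $D(m)$ for $S_m$. A strategy is \emph{definite} when each player
has exactly one top-level summand. Choosing one such summand per
player gives a \emph{definite restriction} of a strategy. A
\emph{strategy over $\Gamma$} is a strategy on a position whose
channels include $\Gamma$; the other channels are private.

A term $P$ over $\Gamma$ denotes a definite strategy $\sem P$ with a
single player:
\begin{gather*}
\sem{P\mid Q}=\langle\pi^l\mapsto\sem P,\ \pi^r\mapsto\sem Q\rangle,
\qquad \sem{\nu a.P}=\langle\nu\mapsto\sem P\rangle,\\
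\textstyle\sem{\sum_i\alpha_i.P_i}=
\langle m\mapsto\bigoplus_{i:\ \alpha_i\text{ names }m}\sem{P_i}\rangle,
\end{gather*}
where omitted moves are sent to the empty sum.

\subsection{Semantic fair testing}

Two strategies over $\Gamma$ interact by gluing their positions along
$\Gamma$. A \emph{state} of the resulting strategy over a play is a
compatible family of elements of the presheaf, indexed by the views of
that play. A play is \emph{closed-world} when it is made of forks,
channel creations, synchronisations and ticks. A strategy $S$
\emph{passes} $T$ when every state over a tick-free closed-world play
extends to a state over a closed-world play with a tick
\cite[\S3.5]{H}.

A definite strategy $S$ over $\Gamma$ generates an LTS $\LL(S)$ whose
states are definite strategies over $\Gamma$. Say that a player with
term $D$ \emph{plays} $m$ when its term is replaced by a summand of
$D(m)$. The transitions are the following \cite[\S5.2, \S6.1]{H}.
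\begin{itemize}
\item A player plays $\tick$, with label $\tick$.
\item A player whose $j$th channel is $a\in\Gamma$ plays $\iota_j$ or
  $o_j$, with label $a$ or $\ov a$ respectively.
\item A player plays $\nu$ and acquires a fresh channel, with label
  $\tau$.
\item A player splits into two players with the same channels, which
  play $\pi^l$ and $\pi^r$, with label $\tau$.
\item Two distinct players play an input and an output on the same
  channel, with label $\tau$. They may share other channels too,
  cf.~\cite[\S7.2]{H}.
\end{itemize}

\begin{thm}[{Hirschowitz \cite[\S\S6.2, 6.3, 6.5]{H}}]\label{thm:H}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For definite strategies $S,T$ over $\Gamma$, $S$ passes $T$ iff
  $\LL(S)$ passes $\LL(T)$.
\item For every term $P$, we have $\LL(\sem P)\approx P$.
\end{enumerate}
\end{thm}

\section{Effective strategies}\label{sec:effective}

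Call a strategy \emph{$Y$-computable} when the terms of its players
are. The equations above show that $\sem P$ is computable from $P$.
For strategies over $\Gamma$, let $S\sqsubseteq_\II S'$ mean that $S'$
passes every strategy in $\II$ that $S$ passes, and define $\sim_\II$
accordingly. Without its subscript, $\sim$ is the semantic fair
testing equivalence of~\cite{H}.

\subsection{From strategies to transition systems}

We first extend $\LL$ to non-definite strategies $S$. If $S$ has no
definite restriction, let $\LL(S)=\tick.0$. Otherwise, let $\LL(S)$
have a new initial state, with a $\tau$-transition to $\LL(S')$ for
each definite restriction $S'$ of $S$.

\begin{lem}\label{lem:L}
For all strategies $S,T$ over $\Gamma$, $S$ passes $T$ iff $\LL(S)$
passes $\LL(T)$. If $S$ is $Y$-computable, then $\LL(S)$ is
$Y$-enumerable, up to strong bisimilarity.
\end{lem}

\begin{proof}
The views of any play include the empty view of each initial player.
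A state therefore selects a definite restriction, and by compatibility
it is a state of that restriction. Extending a state does not change
this selection. Hence $S$ passes $T$ iff every definite restriction of
$S$ passes every definite restriction of $T$.

On the other hand, $\LL(S)$ passes an LTS iff $\LL(S')$ does for all
definite restrictions $S'$. Indeed, $\tick.0$ passes every LTS, and a
new initial state forms a live pair with $t$ as soon as one of its
successors does. The same holds for $T$ by symmetry, so
Theorem~\ref{thm:H}(i) gives the first claim.

For the second, code a state by a finite position together with, for
each player, an address in one of the terms of $S$. The five kinds of
transition are then computable from $S$.
\end{proof}

\subsection{From transition systems to terms}

The next proof uses Phillips's device of searching silently and
reversibly through an enumeration of transitions~\cite{Phillips},
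together with the classical encoding of counters in
CCS~\cite{Milner,Taubner}.

\begin{lem}\label{lem:univ}
Every $Y$-enumerable LTS over $\Gamma$ is weakly bisimilar to a
$Y$-computable term over $\Gamma$. If $Y$ is computable, the term may
be chosen recursive.
\end{lem}

\begin{proof}
Number the states so that the initial one is $0$, and add a
$\tau$-loop there. Let $(s_n,\alpha_n,s'_n)_{n\in\Nat}$ be a
$Y$-computable list of all transitions. Put
\[
P_{s,n}=\tau.P_{s,0}+\tau.P_{s,n+1}+\alpha_n.P_{s'_n,0},
\]
where the last summand is present only if $s_n=s$. These terms are
$Y$-computable. For fixed $s$ they all reach each other silently, so
the pairs $(s,P_{s,n})$ form a weak bisimulation.

Now let $Y$ be computable. Counter machines compute all computable
functions~\cite{Minsky}, so there is a finite, non-deterministic
counter machine that behaves as follows. In its \emph{resting
configuration for $s$}, the first counter holds $s$ and the others are
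empty. From there it chooses $n$ in an incrementing loop, which it may
leave at any time, and computes $(s_n,\alpha_n,s'_n)$ while retaining
$s$. It may then return to rest at $s$. If $s_n=s$, it may instead
\emph{commit}, by a step labelled $\alpha_n$, and then proceed
deterministically to rest at $s'_n$. All other steps are silent.

Start the machine at rest at $0$. Relate each reachable configuration
to the unique $s$ at which it can come to rest without committing.
Steps other than commits preserve $s$, and commits follow transitions
of the LTS. Conversely, every transition from $s$ can be matched by
first coming to rest. This relation is thus a weak bisimulation.

It remains to express the machine in CCS. A counter with channels
$i,d,z$ is given by
\[
N=z.N+i.\nu a.(C(a)\mid a.N),\qquad
C(a)=d.\ov a.0+i.\nu a'.(C(a')\mid a'.C(a)),
\]
the parameters $i,d,z$ being implicit. Let $E_0=N$ and, for $n>0$,
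\[
E_n=\nu a_1\dots\nu a_n.\big(C(a_n)\mid a_n.C(a_{n-1})\mid\dots\mid
a_2.C(a_1)\mid a_1.N\big).
\]
Up to strong bisimilarity, the only transitions are $E_0\st{z}E_0$,
$E_n\st{i}E_{n+1}$, and a $d$-transition from $E_{n+1}$ to a term
whose sole transition is a silent one to $E_n$. So $E_n$ is weakly
bisimilar to a counter holding $n$. Write one equation per control
state, with outputs on $i,d,z$ for the counter operations. Put the
control in parallel with one copy of $N$ per counter, and restrict the
counter channels. Since $\mid$ and $\nu$ preserve $\approx$, the
resulting recursive process is weakly bisimilar to the machine.
\end{proof}

\subsection{A first full abstraction result}

\begin{thm}\label{thm:effective}
Let $\II$ be any Turing ideal.
\begin{enumerate}[label=(\roman*)]
\item For all terms $P,Q$ over $\Gamma$, we have $P\sqsubseteq_\II Q$
  iff $\sem P\sqsubseteq_\II\sem Q$.
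\item For every strategy $S$ over $\Gamma$ in $\II$, there is a term
  $P$ in $\II$ with $S\sim\sem P$.
\item When $\II=\Rec$, the term in (ii) may be chosen recursive, and
  $\sqsubseteq_\Rec$ is the preorder defined by recursive tests.
\end{enumerate}
In particular, $\sem{-}$ induces an order isomorphism between
recursive processes modulo recursive tests and computable strategies
modulo computable tests.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:H}, a term $P$ passes a term $T$ iff $\sem P$
passes $\sem T$, and $\sem T$ lies in $\II$ whenever $T$ does.
Conversely, let $S$ be a strategy in $\II$. Lemmas~\ref{lem:L}
and~\ref{lem:univ} give a term $T_S$ in $\II$ with
$\LL(S)\approx T_S\approx\LL(\sem{T_S})$. By Lemma~\ref{lem:L},
$\sem P$ passes $S$ iff $P$ passes $T_S$, which proves (i). The same
lemma gives $S\sim\sem{T_S}$, which is (ii). For (iii), apply the last
sentence of Lemma~\ref{lem:univ} to $\LL(S)$ and to the LTS of a
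computable test.
\end{proof}

\section{Tests and trees}\label{sec:trees}

We now compare $\sim_\II$ with the equivalence $\sim$ of the whole
model, by showing that separating two processes and finding a path
through a tree are the same problem.

\subsection{From processes to trees}

\begin{lem}\label{lem:totree}
For $X$-computable terms $P,Q$ over $\Gamma$, there is an
$X$-computable tree that is ill-founded iff $P\not\sqsubseteq Q$, and
each of whose paths computes a term passed by $P$ but not by $Q$.
\end{lem}

\begin{proof}
Code terms as functions $T\colon\Nat\to\Nat$. Being the code of a term
over $\Gamma$ is $\Pi^0_1$. Weak transitions and liveness are
$\Sigma^0_1$ in $X\oplus T$, uniformly, so `$P$ passes $T$' is
$\Pi^0_2$ by Definition~\ref{def:pass}. The terms passed by $P$ but
not by $Q$ hence form a $\Sigma^0_3(X)$ class. In normal form, it is
defined by
\[
\exists k\,\forall m\,\exists n\ \theta(k,m,T{\restriction}n)
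\]
for some $X$-computable predicate $\theta$. Consider the finite
sequences $(k,T(0),g(0),T(1),g(1),\dots)$ such that
$\theta(k,m,T{\restriction}g(m))$ holds whenever the sequence is long
enough to specify $g(m)$ and $T{\restriction}g(m)$. They form an
$X$-computable tree, and the $T$-components of its paths are exactly
the members of the class.
\end{proof}

\subsection{From trees to processes}\label{subsec:onechannel}

One channel $a\in\Gamma$ suffices for the converse. Let
$\Delta=\{a,\ov a\}$, and code a sequence $(n_1,\dots,n_k)$ by the
word $a^{n_1}\ov a\cdots a^{n_k}\ov a$. For a tree $U$, let $F_U$ be
the set of codes of its non-empty sequences. The infinite words with
infinitely many prefixes in $F_U$ are exactly the codes of paths of
$U$. Define, for $w\in\Delta^*$,
\begin{gather*}
\Loop=a.\Loop+\ov a.\Loop,\qquad \Win=a.\Win+\ov a.\Win+\tick.0,\\
P^U_w=\sum_{x\in\Delta}x.P^U_{wx}\ +\sum_{x\in\Delta,\ wx\in F_U}x.\Win .
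\end{gather*}
The term $P^U=P^U_\varepsilon$ is computable from $U$.

\begin{lem}\label{lem:topair}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every LTS passed by $\Loop$ is passed by $P^U$.
\item Every path of $U$ computes a term passed by $P^U$ but not by
  $\Loop$.
\item If a $Y$-enumerable LTS is passed by $P^U$ but not by $\Loop$,
  then $U\oplus Y$ computes a path of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $(v,p,t)$ is a witness against $P^U$ and $T$, then
$v\in\Delta^*$ and $\Tr(p)=\Delta^*$. Hence $(v,\Loop,t)$ is a witness
against $\Loop$ and $T$.

(ii) Let $x_0x_1\cdots$ be the code of the path, and take the test
$\ov{x_0}.\ov{x_1}.\cdots$. Neither this test nor $\Loop$ can tick, so
$\Loop$ fails. After a prefix $v$ of the code, $P^U$ is in state
$\Win$ or $P^U_v$. The former can tick, and the latter can reach
$\Win$ at the next prefix in $F_U$. So $P^U$ passes.

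(iii) Let $(v,\Loop,t)$ be a witness, so that
$\Suc(t)\cap\Delta^*=\emptyset$. The set
$W=\{vu\mid u\in\Delta^*,\ t\wk{\ov u}\}$ is enumerable in $Y$ and
contains $v$. Let $vu\in W$ and $t\wk{\ov u}t'$. The pair
$(P^U_{vu},t')$ is live, and $\Suc(t')\cap\Delta^*=\emptyset$. Hence
$P^U_{vu}\wk{w\tick}$ and $t'\wk{\ov w}$ for some $w$. The first of
these paths enters $\Win$, so $vuw'\in F_U\cap W$ for some non-empty
prefix $w'$ of $w$.

Thus every word of $W$ has a proper extension in $F_U\cap W$.
Searching repeatedly for such an extension computes, from
$U\oplus Y$, an infinite word with infinitely many prefixes in $F_U$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\II\subseteq\JJ$ be Turing ideals and let $\Gamma$ be non-empty.
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all terms $P,Q$ over $\Gamma$ in $\II$, $P\sim_\JJ Q$ iff
  $\sem P\sim\sem Q$.
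\item For all terms $P,Q$ over $\Gamma$ in $\II$,
  $P\sqsubseteq_\JJ Q$ iff $\sem P\sqsubseteq\sem Q$.
\item Every ill-founded tree in $\II$ has a path in $\JJ$.
\end{enumerate}
In particular, the whole model is fully abstract for the calculus of
terms in $\II$ iff $\II$ is a $\beta$-model.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:effective}(i) for the ideal of all oracles,
$\sem P\sqsubseteq\sem Q$ is equivalent to $P\sqsubseteq Q$, which
implies $P\sqsubseteq_\JJ Q$.

Assume (iii) and $P\not\sqsubseteq Q$. The tree of
Lemma~\ref{lem:totree} lies in $\II$ and is ill-founded. It has a path
in $\JJ$, so $P\not\sqsubseteq_\JJ Q$. This proves (ii), which implies
(i).

Assume (i) and let $U$ be an ill-founded tree in $\II$. By
Lemma~\ref{lem:topair}(ii), $P^U\not\sim\Loop$, so some test in $\JJ$
separates these two processes. By parts (i) and (iii) of that lemma,
$U$ has a path in $\JJ$.
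\end{proof}

The case $\Gamma=\emptyset$ is degenerate. There, $P$ passes $T$ iff
$P\in\bot$ or $T\in\bot$, so the single test $0$ suffices.

\begin{cor}\label{cor:O}
Two recursive processes are equivalent in the model iff they pass the
same $\KO$-computable tests. If this holds with an oracle $Y$ in place
of $\KO$, then $\KO$ is arithmetical in $Y$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and \ref{K3}. For
the second, Lemma~\ref{lem:univ} extends the hypothesis to all
computable terms. So every ill-founded computable tree has a
$Y$-computable path. With the trees $U_j$ that \ref{K1} gives for
$\KO$, we get $j\in\KO$ iff $U_j$ has no $Y$-computable path. This
condition is $\Pi^0_3$ in $Y$.
\end{proof}

\section{A basic parallel counterexample}\label{sec:bpp}

The question of~\cite{H} is already answered by \ref{K2} and
Lemmas~\ref{lem:univ} and~\ref{lem:topair}. However, the resulting
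process simulates a counter machine internally and uses $\tick$. In
this section we remove both features, and pass from tests to arbitrary
contexts.

\subsection{Recurrent runs}

Let $B=\{b_0,b_1\}$. A \emph{machine} $M$ has counters $1,\dots,k$ and
a finite set of control states, with an initial state $q_0$ and a
subset $F$ of accepting states. For each state $q$ and each $b\in B$,
it has a successor state $q\cdot b$ and an operation $\op(q,b)$ among
$\nop$, $\inc_i$, $\dec_i$ and $\zero_i$. The operation $\dec_i$ is
executable only when counter $i$ is positive, and $\zero_i$ only when
it is zero.

A \emph{run} is a finite or infinite word over $B$ whose operations
are executable in turn, starting from $q_0$ with empty counters. It is
\emph{recurrent} when it enters $F$ infinitely often. The following is
standard, cf.~\cite{Harel}.

\begin{lem}\label{lem:machine}
From a program for a computable tree $U$ one can compute a machine
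$M(U)$ such that every path of $U$ computes a recurrent run, and every
recurrent run computes a path of $U$.
\end{lem}

\begin{proof}
Deterministic counter programs fit our format. A conditional is a
state with operations $\zero_i$ and $\dec_i$, and any other
instruction is used for both letters.

The machine stores a sequence $\sigma$, initially empty, and repeats
the following. It chooses $n$ in a loop where $b_0$ increments a
counter and $b_1$ exits. A terminating deterministic subroutine then
appends $n$ to $\sigma$, decides whether $\sigma\in U$, and clears the
auxiliary counters. If $\sigma\in U$, the machine passes through its
only accepting state. Otherwise it enters a non-accepting sink. An
infinite run is thus recurrent iff it chooses infinitely many numbers
and these form a path of $U$. The numbers can be read off the run, and
a run can be computed from them by simulation.
\end{proof}

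\subsection{The two processes}

We use four channels $c,b_0,b_1,e$, and put $\Sigma=\{c,b_0,b_1\}$.
Below, $x$ ranges over $\Sigma$ and $b$ over $B$. Let
\[
R=\sum_x x.R,\qquad A=e.R+\sum_x x.A,\qquad
Q_*=e.R+\sum_x x.Q_*+\sum_x x.R .
\]
The process $Q_*$ has two states and does not depend on any machine.

Now fix a machine $M$. A first family of constants monitors the format
of the input and the visits to $F$:
\[
G_q=c.G'_q+\sum_b b.R,\qquad
G'_q=c.R+\sum_b b.G_{q\cdot b}+\sum_{b:\ q\cdot b\in F}b.A .
\]
A second family monitors counter $i$:
\begin{align*}
K_{i,q}&=e.R+c.K'_{i,q}+\sum_b b.V_{i,q,b}, &
Z&=c.Z'+\sum_b b.A,\\
K'_{i,q}&=e.R+c.A+\sum_b b.V'_{i,q,b}, &
Z'&=c.A+\sum_b b.Z,
\end{align*}
where $V$ and $V'$ abbreviate the following terms:
\[
\begin{array}{c|cccc}
\op(q,b) & \inc_i & \dec_i & \zero_i & \text{other}\\ \hline
V'_{i,q,b} & K_{i,q\cdot b}\mid c.0 & Z & K_{i,q\cdot b} & K_{i,q\cdot b}\\
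V_{i,q,b} & A & K_{i,q\cdot b} & R & A
\end{array}
\]
Finally, define the basic parallel process
\[
P_M=e.R+\sum_x x.A+\sum_b b.R+c.G'_{q_0}+\sum_{i=1}^k c.K'_{i,q_0}.
\]

Up to strong bisimilarity, each derivative of $P_M$ consists of one
constant $H$, its \emph{head}, in parallel with $n$ \emph{tokens}
$c.0$. We denote it by $H[n]$. There are no silent transitions. Since
neither $P_M$ nor $Q_*$ contains $\tick$, a pair $(p,t)$ with $p$ a
derivative of either is live iff $\Tr(p)\cap\Suc(t)\neq\emptyset$.

\subsection{Correctness}

A word over $\Sigma$ is \emph{well formed} when it is a prefix of a
word in $(cB)^*$. It is \emph{legal} when, in addition, its letters
from $B$ form a run. It is \emph{accepting} when it lies in $(cB)^+$
and these letters lead the control from $q_0$ into $F$.

\begin{lem}\label{lem:states}
Let $L=\Sigma^*\cup\Sigma^*e\Sigma^*$ and $u\in\Sigma^+$.
\begin{enumerate}[label=(\alph*)]
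\item $\Tr(P_M)=\Tr(Q_*)=\Tr(A[n])=L$ and $\Tr(R[n])=\Sigma^*$. Every
  derivative $p$ of $P_M$ satisfies $\Sigma^*\subseteq\Tr(p)\subseteq L$.
\item Suppose $u\in(cB)^+$ is legal and leads to state $q$ with
  counter values $n_1,\dots,n_k$. The $u$-derivatives of $P_M$ include
  $G_q[0]$ and each $K_{i,q}[n_i]$. All others have the form $A[m]$ or
  $Z[m+1]$.
\item If $u$ is not well formed, then $P_M\wk{u}R[0]$.
\item If $u$ is well formed but not legal, then some $u$-derivative of
  $P_M$ has no trace $we$ with $uw$ well formed.
\item If $u$ is well formed, then some $u$-derivative $p$ of $P_M$ has
  the following property. Whenever $we\in\Tr(p)$ and $uw$ is well
  formed, $uw'$ is accepting for some non-empty prefix $w'$ of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every head has a summand for each letter of $\Sigma$. Every
$e$-transition leads to the head $R$, which is never left and has no
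$e$-transition. The equalities follow by inspection.

(b) The $c$-derivatives of $P_M$ are those of $A[0]$, $G_{q_0}[0]$ and
the $K_{i,q_0}[0]$, taken together. We may therefore start from these
states and argue by induction on the number of rounds $cb$. In a
round, $b$ is read by the head, while $c$ is read either by the head
or by a token. With $q'=q\cdot b$, the possible outcomes are:
\[
\begin{array}{l|l|l}
\text{state} & \text{the head reads }c & \text{a token reads }c\ (n>0)\\ \hline
K_{i,q}[n],\ \op(q,b)=\inc_i & K_{i,q'}[n+1] & A[n-1]\\
K_{i,q}[n],\ \op(q,b)=\dec_i & Z[n] & K_{i,q'}[n-1]\\
K_{i,q}[n],\ \op(q,b)=\zero_i & K_{i,q'}[n] & R[n-1]\\
K_{i,q}[n],\ \text{other operation} & K_{i,q'}[n] & A[n-1]\\
Z[n] & Z[n] & A[n-1]\\
A[n] & A[n] & A[n-1]\\
G_q[0] & G_{q'}[0],\text{ or }A[0]\text{ if }q'\in F &
\end{array}
\]
In a legal round, $n>0$ in the second row and $n=0$ in the third. The
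claim follows.

(c) Along a well-formed non-empty word, $P_M$ can stay in the states
$G'_q[0]$ and $G_q[0]$, where $q$ tracks the control of $M$. The first
letter that breaks the format takes such a state, or $P_M$ itself, to
$R[0]$. This state then reads the rest of $u$.

(d) The first illegal round performs either $\zero_i$ with $n_i>0$, or
$\dec_i$ with $n_i=0$. By (b) and its proof, $P_M$ can be in state
$R[n_i-1]$, respectively $Z[0]$, after that round. Let this state read
the rest of $u$. From $R[n_i-1]$, no $e$ is ever possible. From
$Z[0]$, well-formed continuations visit only $Z[0]$ and $Z'[0]$, which
have no $e$-transition.

(e) Take for $p$ the state $G_q[0]$ or $G'_q[0]$ described in (c). To
perform $e$, it must first reach $A[0]$. Along a well-formed word this
happens only at the last letter of an accepting prefix.
\end{proof}

\begin{prop}\label{prop:bpp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
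\item Every LTS passed by $Q_*$ is passed by $P_M$.
\item Every recurrent run of $M$ computes a term passed by $P_M$ but
  not by $Q_*$.
\item If a $Y$-enumerable LTS is passed by $P_M$ but not by $Q_*$,
  then $Y$ computes a recurrent run of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Letters (a)--(e) refer to Lemma~\ref{lem:states}.

(i) Let $(v,p,t)$ be a witness against $P_M$ and $T$. If $v$ is empty,
then $p=P_M$, and $(v,Q_*,t)$ is a witness by (a). Otherwise $v$ is a
non-empty word of $L$, so $Q_*\wk{v}R$. As $\Tr(R)\subseteq\Tr(p)$,
the triple $(v,R,t)$ is a witness.

(ii) Insert $c$ before each letter of the run to obtain an infinite
word $x_0x_1\cdots$, and put
\[
T_j=\ov{x_j}.T_{j+1}+\ov e.\tick.0 .
\]
Then $(c,R,T_1)$ is a witness against $Q_*$ and $T_0$.

Consider a pair $(p,t)$ reached by $P_M$ and $T_0$. If $t=\tick.0$, it
is live. Otherwise $t=T_j$ and $p$ is an $x_0\cdots x_{j-1}$-derivative
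of $P_M$. By (a), $p$ can read further letters of the infinite word,
so we may assume that $j$ is even and positive, and apply (b). The
states $A[m]$ and $K_{i,q}[n_i]$ can perform $e$ at once. The state
$Z[m+1]$ can reach $A[m]$ in the next round. The state $G_q[0]$ can
reach $A[0]$ at the next visit of the run to $F$. So the pair is live
in every case.

(iii) Let $T$ be the LTS, and $(v,r,t)$ a witness against $Q_*$ and
$T$. If $r=Q_*$, then $v\in\Sigma^*$, and $P_M$ has a $v$-derivative
with trace set $L$, namely itself or $A[0]$. If $v$ contains $e$, then
$r=R$ and $P_M\wk{v}R[0]$. Both cases would give a witness against
$P_M$ and $T$. Hence $r=R$, $v\in\Sigma^+$ and
$\Suc(t)\cap\Sigma^*=\emptyset$. The set
\[
W=\{vy\mid y\in\Sigma^*,\ t\wk{\ov y}\}
\]
is enumerable in $Y$ and contains $v$. We claim that
\begin{equation}\label{eq:guide}
u\in W\text{ and }P_M\wk{u}p\quad\Longrightarrow\quad
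uw\in W\text{ and }we\in\Tr(p)\text{ for some }w\in\Sigma^*.
\end{equation}
Indeed, write $u=vy$ with $t\wk{\ov y}t'$. Since $P_M$ passes $T$,
there is $z\in\Tr(p)\cap\Suc(t')$. Then $yz\in\Suc(t)$, so
$z\notin\Sigma^*$. By (a), $z=wez'$ with $w\in\Sigma^*$, and this $w$
is as required.

By \eqref{eq:guide} and (c), all words of $W$ are well formed. By
\eqref{eq:guide} and (d), they are then all legal. By \eqref{eq:guide}
and (e), each of them has a proper extension in $W$ that is accepting.
Searching repeatedly for such an extension computes from $Y$ an
infinite word whose prefixes are all legal and infinitely often
accepting. Erasing the letters $c$ yields a recurrent run.
\end{proof}

\subsection{From tests to contexts}

A \emph{context} $C$ is a possibly infinite term with any number of
extra leaves $\square_\rho$, where $\rho$ maps $\Gamma$ to the
channels in scope. The term $C[P]$ is obtained by replacing each such
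leaf with $P$ renamed along $\rho$. A test $T$ corresponds to the
context $\square_{\mathrm{id}}\mid T$.

\begin{lem}\label{lem:context}
Let $P,Q$ be $Y$-computable terms over $\Gamma$ all of whose prefixes
are inputs. Suppose that $\Tr(P)=\Tr(Q)$ and that $P$ and $Q$ pass the
same $Y$-enumerable LTSs. Then $C[P]\in\bot$ iff $C[Q]\in\bot$ for
every $Y$-computable context $C$.
\end{lem}

\begin{proof}
First suppose that $C$ has one hole. Give the hole a loop labelled
$\rho(a)$ for each $a\in\Gamma$, and derive transitions of contexts by
the rules of CCS. Each derivation uses at most one such loop. Define
an LTS $T_C$ over $\Gamma$ by keeping the silent and $\tick$
transitions, and relabelling by $\ov a$ each silent transition derived
from the loop for $a$. This LTS is $Y$-enumerable.

Even after renaming, $P$ can only perform inputs. So the silent and
$\tick$ transitions of $C[P]$ and its derivatives are exactly those of
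$P$ interacting with $T_C$. Hence $C[P]\in\bot$ iff $P$ passes $T_C$.
The same holds for $Q$, which settles this case.

For general $C$, suppose by symmetry that $C[Q]\notin\bot$. Some
finite silent path leads from $C[Q]$ to a term $D$ from which no
silent path reaches a tick. Only finitely many copies of $Q$ move
along this path. Replace all other copies by $P$. The same path now
leads to a term $D'$, which differs from $D$ only in these unmoved
copies.

In a path from $D'$ to a tick, each new copy would follow a trace of
$P$, hence of $Q$, so the path could be replayed from $D$. There is
thus no such path, and the modified term is not in $\bot$. Finally,
replace the finitely many remaining copies of $Q$ by $P$, one at a
time. Each replacement takes place in a $Y$-computable context with
one hole, so $C[P]\notin\bot$.
\end{proof}

\subsection{The counterexample}

\begin{thm}\label{thm:counter}
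There is a basic parallel process $P$ such that
$\sem P\not\sim\sem{Q_*}$, although
\[
C[P]\in\bot\quad\text{iff}\quad C[Q_*]\in\bot
\]
for every hyperarithmetical context $C$. In particular, some test
separates the recursive processes $P$ and $Q_*$, but no recursive test
does.
\end{thm}

\begin{proof}
Take $U$ as in \ref{K2} and $P=P_{M(U)}$. By Lemma~\ref{lem:machine},
$M(U)$ has a recurrent run but no hyperarithmetical one. By
Proposition~\ref{prop:bpp}(ii), some term $T$ separates $P$ from
$Q_*$, and then $\sem T$ separates their denotations by
Theorem~\ref{thm:H}. By parts (i) and (iii) of the proposition, $P$
and $Q_*$ pass the same $Y$-enumerable LTSs for every
hyperarithmetical $Y$. They have the same traces by
Lemma~\ref{lem:states}(a), so Lemma~\ref{lem:context} applies.
\end{proof}

\begin{cor}\label{cor:complexity}
For basic parallel processes $P$, given by their equations, the
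property $\sem P\sim\sem{Q_*}$ is $\Pi^1_1$-complete, and the property
$P\sim_\Rec Q_*$ is $\Pi^0_3$-complete. The same holds for the two
equivalences on pairs of recursive processes.
\end{cor}

\begin{proof}
Passing is $\Pi^0_2$, as in Lemma~\ref{lem:totree}. Quantifying over
all terms gives a $\Pi^1_1$ condition, and quantifying over finite
systems of equations gives a $\Pi^0_3$ condition. By
Theorem~\ref{thm:effective}, these conditions define the two
equivalences.

By Lemma~\ref{lem:machine} and Proposition~\ref{prop:bpp},
$P_{M(U)}\sim Q_*$ iff $U$ has no path, and $P_{M(U)}\sim_\Rec Q_*$
iff $U$ has no computable path. So \ref{K1} gives $\Pi^1_1$-hardness.
For a $\Sigma^0_3$ predicate
$\exists k\forall m\exists n\,\theta(j,k,m,n)$ with $\theta$
computable, let $U_j$ consist of the empty sequence and all
$(k,n_0,\dots,n_{l-1})$ such that $\theta(j,k,m,n_m)$ holds for $m<l$.
This tree has a computable path iff the predicate holds at $j$, which
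gives $\Pi^0_3$-hardness.
\end{proof}

\begin{rem}
The negative answer does not depend on the recursion mechanism. The
equations for $P$ and $Q_*$ involve neither restriction nor renaming,
so they can be written with constants, with fixed-point binders or, up
to $\approx$, with replication~\cite{GSV}. Tests in all these calculi
have enumerable LTSs, so Proposition~\ref{prop:bpp} covers them.
\end{rem}

\subsection{Sharpness}

The process $P_M$ is a Petri net with a single unbounded place. That
place cannot be dispensed with, by the following consequence of the
subset construction. It is close to the finite-state analysis of
Rensink and Vogler~\cite{RV}.

\begin{prop}
Let $P,Q$ be finite LTSs. If some LTS is passed by $P$ but not by $Q$,
then so is some finite LTS.
\end{prop}

\begin{proof}
Let $T$ be the given LTS and $(v,q,t)$ a witness against $Q$ and $T$.
Put $W=\{u\in\Act^*\mid t\wk{\ov u}\}$, and for $u\in\Act^*$ let
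\[
\delta(u)=\big(\{p\mid P\wk{vu}p\},\ \{q'\mid q\wk{u}q'\}\big).
\]
The map $\delta$ takes finitely many values, and $\delta(ux)$ depends
only on $\delta(u)$ and $x$. The new test begins with a chain labelled
$\ov v$ that ends in $\delta(\varepsilon)$, and every earlier state of
the chain can tick. Its other states are the $\delta(u)$ for $u\in W$.
It has a transition $\delta(u)\st{\ov x}\delta(ux)$ whenever
$ux\in W$, and $\delta(u)$ can tick iff its second component is empty.
Any path labelled $\ov w$ from $\delta(\varepsilon)$ ends in
$\delta(w)$, which equals $\delta(u)$ for some $u\in W$.

Suppose $(q,\delta(\varepsilon))$ were live, through a trace $w$ of
$q$. Then $\delta(w)$ cannot tick, so $q\wk{w\tick}$. Choosing
$u\in W$ with $\delta(u)=\delta(w)$ gives $q\wk{u\tick}$, so $(q,t)$
would be live. Hence $Q$ fails the new test.

For $P$, we need only consider pairs $(p,\delta(u))$ with $u\in W$ and
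$P\wk{vu}p$. Choose $t\wk{\ov u}t'$. The pair $(p,t')$ is live,
through some trace $w$ of $p$. Then $uw\in W$, so the new test can
follow $\ov w$ to $\delta(uw)$. If $p\wk{w\tick}$, we are done.
Otherwise $uw\in\Suc(t)$, so $uw\notin\Tr(q)$, and $\delta(uw)$ can
tick.
\end{proof}

\section{Conclusion and perspectives}

\subsection{Conclusion}

The use of infinite terms in~\cite{H} is essential. Among Turing
ideals, full abstraction of the whole model holds exactly for the
$\beta$-models, and it fails for recursive tests as soon as one
process has one unbounded place. The game itself needs no change:
restricting to computable strategies gives full abstraction and
definability for recursive CCS. The results also show that the class
of admissible tests is a real parameter in the definition of fair
testing, even for very simple processes.

\subsection{Perspectives}

Since $P_M$ and $Q_*$ only perform inputs, we expect the
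counterexample to transfer directly to the $\pi$-calculus model
of~\cite{EHS}. An analogue of Theorem~\ref{thm:effective}(iii) would
require a version of Lemma~\ref{lem:univ} with name passing, which we
have not attempted. It would also be interesting to know which classes
of infinite-state processes, for instance normed basic parallel
processes, are still characterised by recursive tests.

\end{document}
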